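# Blind-spot markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct mechanisms for convex exchange and production economies that are exactly feasible, strategy-proof, and envy-free at every preference profile, and whose outcomes almost surely approach competitive equilibrium from equal incomes as the population grows. The mechanisms are deterministic and use no prior. Convergence holds whenever the unknown distribution of preferences spreads marginal rates of substitution over more than two dimensions. For combinatorial auctions with lotteries and separable convex costs, two dimensions suffice, participation is voluntary on both sides, and the bidders receive the entire first-best surplus in the limit. With one dimension the conclusion can fail, even if bidders want at most two units of a single good.

## 1 Introduction

### 1.1 Overview

Competitive markets are fair, but they can be gamed. A competitive equilibrium from equal incomes is efficient and envy-free (Varian, 1974), yet in a finite economy an agent can move prices by misreporting (Hurwicz, 1972). Changing the mechanism does not help: efficiency, strategy-proofness, and no-envy are incompatible in exchange economies (Serizawa, 2002), in random assignment (Zhou, 1990), and in combinatorial auctions (Feldman and Lai, 2012).

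The known exceptions involve special preferences. Mackenzie and Trudeau (2026) study unit demand for identical objects produced at convex cost. They characterize the auctions that are efficient, strategy-proof, envy-free, and voluntary, and show that these auctions can pay dividends to the bidders. We ask how much of this possibility survives for general preferences when the market is large.

The large-market literature obtains efficiency, exactly or in the limit, by weakening incentives or fairness. In one strand, the gain from lying tends to zero (Roberts and Postlewaite, 1976; Azevedo and Budish, 2019), or disappears beyond a market size that depends on the agent's utility (Kojima and Manea, 2010; Nguyen, 2026). A second strand keeps strategy-proofness by quoting each agent prices computed from other reports, so that fairness is approximate (Kovalenkov, 2002; Hashimoto, 2018). Elsewhere, one or both properties hold approximately or with high probability (Córdoba and Hammond, 1998; Nguyen, Teytelboym, and Vardi, 2025; Echenique, Erlanson, and Vakarova, 2026). Moreover, the strategy-proof exchange rules characterized by Barberà and Jackson (1995) remain inefficient however large the economy becomes. To our knowledge, no earlier prior-free mechanism for general economies is exactly strategy-proof, exactly envy-free, and asymptotically efficient.

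First, we show that neither incentives nor fairness must be weakened. We construct *blind-spot markets*, which are feasible, strategy-proof, and envy-free for every population size and every profile of continuous convex preferences. Their outcomes become competitive whenever preferences are drawn from a *diffuse* distribution (Theorem 1). One sequence of mechanisms works for all such distributions. Money is not needed, and equilibrium need not be unique or regular. Unlike Barberà and Jackson, we impose neither non-bossiness nor exact balance.

Second, we return to auctions with production and allow arbitrary bounded valuations over packages. Here we add exact voluntary participation for the bidders and the producer. In the limit, each bidder obtains his competitive surplus plus an equal share of the competitive profit, provided that some two package values have a bounded joint density (Theorem 2).

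Finally, we show that two dimensions cannot be replaced by one. For a one-parameter family of two-unit demands, no strategy-proof and envy-free auction without a deficit is asymptotically efficient for all bounded densities (Theorem 3). Thus multidimensional private information helps the designer.

These are existence results: we give no rate of convergence and make no claim of practicality. Theorem 1 also leaves open the borderline case of exactly two dimensions.

Our construction borrows several devices. Leave-one-out pricing comes from the second strand above. Capping the weight of crowded groups adapts the Lipschitz extensions of Kasiviswanathan et al. (2013). Generating concave functions by optimizing over martingales is in the tradition of Aumann and Hart (1986). The impossibility proof replaces reports one at a time, as do Ohseto (2006) and Mackenzie and Trudeau (2026).

### 1.2 Applications

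**Example 1.** *Fair division.* A positive endowment of at least four divisible goods is to be divided, possibly after production with a convex technology, and disposal is free. If preferences happen to be Cobb–Douglas, or CES with a common elasticity, and the normalized weights have a density, then Theorem 1 delivers Walrasian outcomes from equal shares in the limit. The designer need not know the functional form, and no lotteries are used.

**Example 2.** *Random assignment.* There are at least five kinds of houses, counting any outside option, and total capacity exceeds the population. If von Neumann–Morgenstern utilities have a density, then Theorem 1 approximates the pseudo-market of Hylland and Zeckhauser (1979) without money, with exact strategy-proofness and exact ex-ante no-envy.

**Example 3.** *Monopoly regulation.* A regulator knows a monopolist's costs but not demand, and consumers may want several units or several products. Theorem 2 lets the regulator approach marginal-cost pricing with all profit paid out in equal dividends, while the firm covers its expected cost at every profile of bids.

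## 2 Description of blind-spot markets

### 2.1 Blind spots

With a continuum of agents, a common menu delivers both strategy-proofness and no-envy (Hammond, 1979). With a finite set $N$ of agents, the two requirements pull apart. Strategy-proofness asks that agent $i$ choose from a menu $M(N\setminus i)$ determined by the others, while no-envy asks that everybody choose from one menu $M(N)$.

These menus need only agree near the bundle that $i$ chooses. We therefore cut the menu into patches of width $\delta$, and price each patch *without the reports of the agents who would shop near it*. Each report affects most of the menu, but never the part that its sender uses.

### 2.2 Dimension

If each patch ignores a fraction $\eta$ of the population, then the patches are misaligned by an amount of order $\eta$. On a curved budget frontier, moving a distance $\delta$ from one's optimum costs an amount of order $\delta^2$. So when $\eta\ll\delta^2$, nobody wants to leave his blind spot. If preferences are spread over $s$ dimensions, then $\eta$ is of order $\delta^s$, which explains the condition $s>2$.

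### 2.3 Crowded profiles

The axioms must also hold when many agents report similar preferences. Prices are therefore computed from a *panel* with at most $\eta n$ members near each patch. If no panel covers most of the population, the market retreats gradually to a small menu that is feasible whatever the agents choose.

## 3 Model

### 3.1 Environments

**Definition:** An *environment* is a pair of closed convex sets $X,Y\subseteq\mathbb R^L$ whose interiors intersect. For $N=\{1,\dots,n\}$, an allocation $(x_i)\in X^N$ is *feasible* if $\frac1n\sum_i x_i\in Y$. A *type* is a continuous quasi-concave function $u:X\to\mathbb R$ such that $u(y)>u(x)$ implies $u(\lambda y+(1-\lambda)x)>u(x)$ for $\lambda\in(0,1]$. The set $\Theta$ of all types has the topology of compact convergence and its Borel sets.

Thus $X$ is the consumption set and $Y$ describes resources and technology per head. Every continuous concave function is a type. We choose the origin and units so that the closed unit ball $D$ lies in $X\cap Y$.

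### 3.2 Competitive allocations

Let
$$P=\{p: p\cdot y\le1\text{ for all }y\in Y\},\qquad B(p)=\{x\in X:p\cdot x\le1\},\qquad \gamma(z)=\max_{p\in P}p\cdot z.$$
Then $P$ is a compact convex subset of $D$, the function $\gamma$ is 1-Lipschitz, and $Y=\{\gamma\le1\}$ by separation.

**Definition:** For $\varepsilon\in(0,1]$, a feasible allocation is *$\varepsilon$-competitive* if there is $p\in P$ such that each $x_i$ lies in $B(p)$ and is at least as good for $i$ as every bundle in $(1-\varepsilon)(B(p)\cap\varepsilon^{-1}D)$.

In the limiting case, everybody optimizes over $B(p)$. If nobody is satiated, the average bundle then maximizes $p\cdot y$ on $Y$, and each income is an equal share of the value of resources and profit. Satiated agents may leave income unspent, as in Hylland and Zeckhauser (1979). The first welfare theorem carries over: no feasible allocation with all $|y_i|\le1/\varepsilon$ has $u_i((1-\varepsilon)y_i)>u_i(x_i)$ for every $i$, because some $y_i$ lies in $B(p)$.

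### 3.3 Mechanisms and axioms

**Definition:** A *mechanism* assigns a feasible allocation $x(u)$ to each $u\in\Theta^N$. It satisfies

- *strategy-proofness* if $u_i(x_i(u))\ge u_i(x_i(u_i',u_{-i}))$ for all $u,i,u_i'$; and
- *no-envy* if $u_i(x_i(u))\ge u_i(x_j(u))$ for all $u,i,j$.

A *rule* is a sequence of mechanisms, one for each $n$, and it satisfies an axiom if all of them do. A rule is *asymptotically competitive at* a distribution $\mu$ if, when $u_1,u_2,\dots$ are independent draws from $\mu$, almost surely the outcome at $(u_1,\dots,u_n)$ is $\varepsilon_n$-competitive for some sequence $\varepsilon_n\to0$.

**Definition:** A unit vector $q$ *supports* $u$ at $x$ if $u(y)>u(x)$ implies $q\cdot y\ge q\cdot x$. Let $E(x,q,r)$ be the closed set of types that are supported, at some point within $r$ of $x$, by some unit vector within $r$ of $q$. A distribution $\mu$ is *diffuse* if, for each compact $Z\subseteq\operatorname{int}X$ and each $\varepsilon>0$, there are a Borel set $\Theta'$ with $\mu(\Theta')\ge1-\varepsilon$ and an exponent $s>2$ such that
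$$\sup_{x\in Z,\,|q|=1}\mu(\Theta'\cap E(x,q,r))=O(r^s)\quad\text{as }r\to0.$$

For example, suppose that $L\ge4$ and that $\nabla u(x)$ is a positive multiple of $(\theta_lh_l(x_l))_l$ on $\operatorname{int}X$. Here the $h_l$ are fixed smooth positive functions, and the direction of $\theta$ has a density on the sphere. Then $E(x,q,r)$ confines that direction to a cap of radius $O(r)$. Discarding the directions where the density is very large gives diffuseness with $s=L-1$. This covers Examples 1 and 2.

### 3.4 Auctions

**Definition:** An *auction environment* has $g$ goods and $m$ nonzero packages, which are the columns of a nonnegative integer matrix $Q$. Producing $nq$ costs $nc(q)$, where $c(q)=\sum_lc_l(q_l)$. Each $c_l$ is continuous, convex, and nondecreasing on a capacity interval $[0,\bar q_l]$, with $0<\bar q_l<\infty$ and $c_l(0)=0$.

A bidder with valuation $v\in V=[0,2]^m$ who pays $t$ for a lottery $z\in\Delta=\{z\ge0:\sum_kz_k\le1\}$ has utility $v\cdot z-t$. An *auction* assigns to each valuation profile a vector of payments and a lottery over package assignments that respect capacity.

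The bound 2 is a normalization. Strategy-proofness and no-envy refer to expected utility. An auction has *no deficit* if payments always cover expected cost, and it is *voluntary* if utilities are also always nonnegative. Define profit per head and competitive utility by
$$\Pi(p)=\max_q\,[p\cdot q-c(q)],\qquad \phi_p(v)=\max_{z\in\Delta}[v\cdot z-p\cdot Qz]+\Pi(p).$$
For every $p$, the average of the $\phi_p(v_i)$ is at least the maximal total surplus per head. An auction rule is *asymptotically efficient at* $\mu$ if, under independent draws, the gap between this maximal surplus and the bidders' average utility tends to zero almost surely.

## 4 Preliminary lemmas

The proofs for this section are in Appendix A.

### 4.1 Complete information

We work with curved approximations of budget sets. Let $A=(0,1]\times P$ and $A_\tau=[\tau,1]\times P$, and write $t(a)$ for the first coordinate of $a$. For $a=(t,p)$, put
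$$K_a=(1-t)(B(p)\cap t^{-1}D),\qquad f_a(x)=16t^{-2}\operatorname{dist}(x,K_a)^2+t^2|x|^2-2.$$
Let $B_a(\kappa)=\{x\in\mathbb R^L:f_a(x)\le\kappa\}$ and $B_a=B_a(0)$.

A point of a compact set $M\subseteq X$ is *$u$-best* if it maximizes $u$ on $M$ and has least norm among the maximizers. It is unique when $M$ is convex. Let $d_u(a)$ be the $u$-best point of $B_a$, which is Borel in $u$ by the measurable maximum theorem. Put $z_\mu(a)=\int d_u(a)\,d\mu$.

**Localization Lemma:** *Let $a=(t,p)\in A$.*

1. *If $|\kappa|\le1$, then $K_a\subseteq B_a(\kappa)\subseteq(1-t/2)(B(p)\cap t^{-1}D)$.*
2. *For each $\tau$ there is $C_\tau$ such that $a,a'\in A_\tau$ and $C_\tau|a-a'|\le\kappa\le1$ imply $B_a(-\kappa)\subseteq B_{a'}\subseteq B_a(\kappa)$.*
3. *If $0<\kappa\le1$ and $M$ is compact with $B_a(-\kappa)\subseteq M\subseteq B_a(\kappa)$, then every $u$-best point of $M$ is within $4\sqrt\kappa/t$ of $d_u(a)$.*

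In particular, the functions $d_u$ are equicontinuous on each $A_\tau$. We can therefore give each $a=(t,p)$ a relatively open ball $O_a\subseteq A$, centered at $a$, such that
$$a'\in O_a\ \Longrightarrow\ |t(a')-t|\le t/4\ \text{ and }\ |d_u(a')-d_u(a)|\le t/8\text{ for all }u.\tag{1}$$

Cover each slab $[2^{-k-1},2^{-k}]\times P$ by finitely many of these balls centered in it. The centers, together with the *root* $o=(1,0)$, are the *vertices* of a graph in which two vertices are adjacent if their balls meet. Each $A_\tau$ contains finitely many vertices, and each vertex has finitely many neighbors. The segment between adjacent vertices $a,a'$ lies in $O_a\cup O_{a'}$.

A *path* is a sequence of distinct vertices, starting at the root, in which two vertices are adjacent exactly when they are consecutive. A vertex $a$ is *safe* for $\mu$ if $\gamma(z_\mu(a))\le1-t(a)/4$.

**Path Lemma:** *For every distribution $\mu$, there is an infinite path of safe vertices.*

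### 4.2 Incomplete information

The next two lemmas bound the fraction of agents that a mechanism must ignore.

**Dispersion Lemma:** *Let $\mu$ be diffuse and $k\ge2$. There are a Borel set $\Theta_k$ with $\mu(\Theta_k)\ge1-1/k$ and $s>2$ such that, uniformly over $b\in A_{1/k}$ and $y\in\mathbb R^L$,*
$$\mu\{u\in\Theta_k:|d_u(b)-y|\le\delta\}=O(\delta^s).$$

A *finite martingale* is a martingale $\xi_0,\dots,\xi_T$ on a finite probability space with $\xi_0$ constant. The following lemma may be known; we include a proof.

**Area Lemma:** *There is a function $\alpha$, with $\alpha(\delta)\to0$ as $\delta\to0$, such that for every finite martingale in $\mathbb R^2$, the expected area of the $\delta$-neighborhood of $\{\xi_0,\dots,\xi_T\}$ is at most $(2+\mathbb E|\xi_T-\xi_0|^2)\,\alpha(\delta)$.*

## 5 Main results

The three subsections are proved in Appendices B, C, and D.

### 5.1 Convex economies

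**Theorem 1:** *Every environment has a strategy-proof and envy-free rule that is asymptotically competitive at every diffuse distribution. The rule is deterministic and anonymous, uses only ordinal preferences, and always gives each agent a bundle at least as good as the origin.*

Any common interior point of $X$ and $Y$ can serve as the origin. In Example 1, each agent can thus be guaranteed any prescribed fraction below one of equal division.

### 5.2 Auctions with profit-sharing

**Theorem 2:** *Every auction environment has a strategy-proof, envy-free, and voluntary auction rule with the following property. Suppose valuations are independent draws from a distribution under which some two coordinates have a bounded joint density. Then almost surely there are prices $p_n$ and numbers $\varepsilon_n\to0$ such that each bidder $i\le n$ has utility at least $\phi_{p_n}(v_i)-\varepsilon_n$. In particular, the rule is asymptotically efficient at every such distribution.*

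Valuations may exhibit any pattern of substitutes and complements.

### 5.3 One-dimensional types

Let there be one good, sold in packages of $1,\dots,m$ units with $m\ge2$. Consider the valuations
$$v_\theta(k)=\min\{\theta,k\},\qquad\theta\in[0,2].$$
For $\theta\ge1$, the first unit is worth $1$ and the second is worth $\theta-1$. The results below hold even if only these valuations can be reported.

**Clone Lemma:** *In a strategy-proof and envy-free auction, fix a group of bidders and the reports of all others. If every member reports $\theta\in[1,2]$, then the members' common utility is nondecreasing in $\theta$.*

**Theorem 3:** *Suppose that, on some open interval of prices in $(0,1)$, every profit-maximizing quantity per head lies in $(0,1)$. There are two bounded densities for $\theta$ such that no strategy-proof and envy-free auction rule without a deficit is asymptotically efficient at both.*

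The hypothesis holds, for instance, with a costless fixed supply of less than one unit per head. Hence Theorem 2 fails if we require only one coordinate to have a bounded density, and its convergence cannot be made uniform over profiles.

## 6 Proof sketches

**Proof sketch for Theorem 1.** Two difficulties remain after Section 2. The retreat to a small menu must be feasible at every stage, and equilibrium prices cannot in general be selected continuously. The Path Lemma resolves the first by joining a trivial menu to nearly competitive ones through menus with spare resources.

For the second, the mechanism orders the paths and walks along the first one that its panels find safe. It goes further as the panels become more complete, and it backs up when two paths compete. The stopping point is a Lipschitz function of the panel statistics, so ignoring one blind spot barely moves it. The order is chosen so that, for each fixed diffuse distribution, the walk eventually stays among nearly competitive menus.

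**Proof sketch for Theorem 2.** In two dimensions, $\eta$ and $\delta^2$ have the same order, so the argument of Section 2 just fails. Instead, a fictitious adversary starts at a bidder's valuation, moves as a martingale at a cost proportional to its variance, and deletes every report that it passes. The bidder pays a fee that reflects the most damage the adversary could do to the estimate of demand. This fee is automatically concave in the starting point and blind to nearby reports. By the Area Lemma, the adversary can afford to delete only a negligible fraction of a two-dimensional population.

**Proof sketch for Theorem 3.** When a group's bids for second units set the price, raising those bids lowers its competitive utility. This is the familiar motive for demand reduction. The Clone Lemma forbids such an effect, however many members the group has.

## Appendix A: Proofs for Section 4

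**Proof of Localization Lemma:** For part 1, we have $f_a\le-1$ on $K_a$. If $f_a(x)\le1$, then $x\in K_a+(t/2)D$. The claim follows because $B(p)\cap t^{-1}D$ is convex and contains $D$.

For part 2, write $a'=(t',p')$. If $x\in B(p)\cap t^{-1}D$, then $x/(1+|a-a'|/\tau)\in B(p')\cap t'^{-1}D$. Hence $K_a$ is Lipschitz on $A_\tau$ in Hausdorff distance. It follows that $f_a(x)$ is Lipschitz in $a$, uniformly over $|x|\le1/\tau$, and that ball contains all the sets in question.

For part 3, let $x$ be $u$-best in $B_a(-\kappa)$ and let $y$ be $u$-best in $M$. Either $u(y)>u(x)$, or $u(y)=u(x)$ and $|y|\le|x|$. If $y\ne x$, their midpoint therefore has higher utility than $x$, or at least the same utility and a smaller norm. It thus lies outside $B_a(-\kappa)$, and strong convexity gives
$$-\kappa<f_a\Big(\frac{x+y}2\Big)\le\frac{-\kappa+\kappa}2-\frac{t^2|x-y|^2}4.$$
So $|x-y|\le2\sqrt\kappa/t$. The same bound holds for $y=d_u(a)$, by taking $M=B_a$. ∎

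**Proof of Path Lemma:** We use the theorem of Browder (1960): if $P$ is a nonempty compact convex subset of Euclidean space and $F:[\tau,1]\times P\to P$ is continuous, then $\{(t,p):F(t,p)=p\}$ has a connected subset meeting both $t=\tau$ and $t=1$.

Let $F(t,p)$ be the projection of $p+z_\mu(t,p)$ onto $P$. At a fixed point, $p$ maximizes $q\cdot z_\mu(t,p)$ over $q\in P$. Part 1 of the Localization Lemma then gives
$$\gamma(z_\mu(t,p))\le1-t/2.\tag{2}$$
It also gives (2) on all of $\{1\}\times P$. So (2) holds on a connected set that contains the root and reaches $t=\tau$.

The vertices whose balls meet this set form a connected subgraph. Each is safe, since (1) gives $\gamma(z_\mu(a))\le1-3t(a)/8+t(a)/8$. As $\tau$ is arbitrary, the root has an infinite component in the graph of safe vertices. By König's lemma, this component contains an infinite ray from the root whose initial segments are shortest routes in the component. This ray is a path. ∎

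**Proof of Dispersion Lemma:** All sets $B_b$ with $b\in A_{1/k}$ lie in the compact set $Z=(1-\frac1{2k})(X\cap kD)\subseteq\operatorname{int}X$. Take $\Theta_k$ and $s$ from the definition of diffuseness.

The gradients $\nabla f_b$ have a common Lipschitz constant. On the boundary of $B_b$, convexity gives $\nabla f_b(x)\cdot x\ge f_b(x)-f_b(0)=2$, so $|\nabla f_b(x)|\ge2/k$. Hence the outer unit normal is Lipschitz along the boundary, uniformly in $b$.

If $u(x')>u(d_u(b))$, then the half-open segment $(d_u(b),x']$ misses $B_b$. So when $d_u(b)$ is on the boundary, the outer normal supports $u$ there. When it is interior, there is no such $x'$, and every unit vector supports $u$ there. Consequently $\{u:|d_u(b)-y|\le\delta\}\subseteq E(x,q,C\delta)$ for some $x\in Z$ and unit vector $q$, with $C$ depending only on $k$. ∎

**Proof of Area Lemma:** Let $\mathcal M$ be the class of continuous planar martingales $M$ such that $M_0=0$ and $|M_s|^2-s$ is a martingale. Let $I_\delta(M)$ be the area of the closed $\delta$-neighborhood of $M[0,1]$, and put $\alpha(\delta)=\sup_{\mathcal M}\mathbb EI_\delta(M)$.

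The functional $I$ is upper semicontinuous in $(\delta,M)$ for uniform convergence, and $I_\delta(M)\le\pi(\delta+\sup_{[0,1]}|M|)^2$. The Burkholder–Davis–Gundy inequality gives $\mathbb E\sup_{r\le h}|M_{s+r}-M_s|^4\le Ch^2$ throughout $\mathcal M$. So the variables $I_\delta(M)$, $\delta\le1$, are uniformly integrable. The laws on $[0,1]$ of members of $\mathcal M$ are tight by Kolmogorov's criterion, and they form a closed set by uniform integrability. To prove $\alpha(\delta)\to0$, it therefore suffices to show that $\mathbb EI_0(M)=0$ for each $M\in\mathcal M$.

On an enlarged space, $M=\int b\,dW$, where $W$ is planar Brownian motion and $b$ is a bounded progressively measurable matrix process (Karatzas and Shreve, 1991, Theorem 3.4.2). By Lebesgue differentiation, for almost every $s$,
$$h^{-1}\int_s^{s+h}\mathbb E\|b_r-b_s\|^2\,dr\to0\quad\text{as }h\to0.$$
For such $s$, Doob's inequality shows that the process $h^{-1/2}(M_{s+hr}-M_s)$, $r\in[0,1]$, converges in law to $b_sW'$, with $W'$ an independent Brownian motion. Planar Brownian paths have zero area almost surely, by Lévy's theorem (Mörters and Peres, 2010, Theorem 2.24), and so do their linear images.

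The rescaled processes belong to $\mathcal M$. Upper semicontinuity and uniform integrability thus give $h^{-1}\mathbb E\operatorname{area}M[s,s+h]\to0$ for almost every $s$. This quantity is at most $4\pi$, by Doob's inequality. Covering $[0,1]$ with a uniformly shifted grid of mesh $h$ gives
$$\mathbb EI_0(M)\le4\pi h+\int_0^1h^{-1}\,\mathbb E\operatorname{area}M[s,s+h]\,ds\to0.$$

Now take a finite martingale. Each step is a succession of two-point splits, and each split can be realized by running one-dimensional Brownian motion along a segment until it hits an endpoint. After the last split, continue along a fixed line. This embeds $\xi-\xi_0$ in some $M\in\mathcal M$, by a stopping time $\mathcal T$ with $\mathbb E\mathcal T=\mathbb E|\xi_T-\xi_0|^2$. Conditional on $\mathcal T>k$, the process $M_{k+\cdot}-M_k$ belongs to $\mathcal M$. The expected area is thus at most
$$\pi\delta^2+\alpha(\delta)\sum_{k\ge0}\Pr(\mathcal T>k)\le(2+\mathbb E\mathcal T)\,\alpha(\delta).\qquad∎$$

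## Appendix B: Proofs for Section 5.1

**Proof of Theorem 1:** Steps 1–5 construct a mechanism for each $n$ and each integer $J\ge2$. Steps 6 and 7 let $J$ grow with $n$. Write $d_i$ for $d_{u_i}$, and write $[x]_0^1$ for $x$ truncated to $[0,1]$. Put
$$\tau=1/J,\qquad\eta=\delta^2/\log(1/\delta),\qquad\beta=\Lambda\eta,\qquad\kappa=3C_\tau\beta.$$
The constant $\Lambda$, given in Step 3, depends on $J$ but not on $\delta$ or $n$. Since $\eta/\delta^2\to0$, we can fix $\delta=\delta_J$ so small that
$$\max\{\delta,8\eta,2\beta\}\le\tau,\qquad\kappa\le1,\qquad4\sqrt\kappa/\tau\le\delta.\tag{3}$$

**Step 1: Patches and panels.** A *patch* is a pair $c=(y,b)$, with $y$ in a fixed finite $\delta$-net of $\tau^{-1}D$ and $b$ in a fixed finite $\beta$-net of $A_\tau$. Its *blind set* is
$$T_c=\{u:|d_u(b)-y|\le3\delta\}.$$
We also write $T_c$ for the set of agents who report such types.

A *panel* for $S\subseteq N$ is a pair $(R,\sigma)$, with $R\subseteq S$ and $\sigma\in\{1/2,1/3,\dots,1/J\}$, such that $|R\cap T_c|\le\eta n$ for each patch $c=(y,b)$ with $t(b)\ge\sigma$. Taking $R$ empty always gives a panel. For each vertex $a=(t,p)$, define
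$$\operatorname{err}(R,\sigma)=\sigma+1-\frac{|R|}n,\qquad h_a(R)=t\Big(\gamma\Big(\frac1n\sum_{i\in R}d_i(a)\Big)-1+\frac t4\Big)^+.$$
Taking minima over the panels for $S$, put
$$r(S)=\min\operatorname{err}(R,\sigma),\qquad\rho_a(S)=\min[\operatorname{err}(R,\sigma)+h_a(R)],\qquad\psi_a(S)=\Big[4-\frac{\rho_a(S)}{r(S)}\Big]_0^1.$$

We have $r\ge\tau$, and both $r$ and $\rho_a$ weakly increase when $S$ shrinks. Since $|d_i(a)|\le1/t$, removing one agent changes $h_a$ by at most $1/n$. Therefore
$$h_a(N)\le\rho_a(N)\le h_a(N)+2r(N).\tag{4}$$

**Step 2: Choosing a budget set.** Fix an enumeration of the vertices. Fix also numbers $\lambda_1>\lambda_2>\dots>0$ such that $100\lambda_j\le t(a)^2$ for every vertex $a$ within $j$ steps of the root. Neither choice depends on $J$.

A path is determined by its vertex set. Order the finitely many paths with $J$ edges lexicographically by the indicator sequences of their vertex sets, with $0<1$. For such a path $\omega$, put
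$$\psi_\omega=\min_{a\in\omega}\psi_a(S),\qquad w_\omega=\Big(\psi_\omega-\max_{\omega'<\omega}\psi_{\omega'}\Big)^+,$$
where an empty maximum is zero. The weights $w_\omega$ sum to $\max_\omega\psi_\omega\le1$.

For an initial segment $e$ with $j\ge1$ edges, let $W_e$ be the total weight of the paths extending $e$. Let $\vec e$ be its last vertex minus the preceding one. Define
$$\varphi_e=\Big[\frac{\lambda_j-(1-W_e+r(S))}{\lambda_j-\lambda_{j+1}}\Big]_0^1,\qquad a(S)=o+\sum_e\varphi_e\,\vec e.$$

If $\varphi_e>0$, then $W_e>1/2$ and $r(S)<\lambda_j$, and every shorter initial segment of $e$ has $\varphi=1$. At most one segment of each length has $W_e>1/2$. Hence either $a(S)=o$, or $a(S)$ lies on an edge whose endpoints $a$ both satisfy
$$\psi_a(S)>0\quad\text{and}\quad t(a)^2\ge100\,r(S).\tag{5}$$
Put $\underline t=\min\{5r(N),1/2\}$, so that $\underline t\ge\tau$. In either case,
$$t(a(S))\ge2\underline t\quad\text{for every }S\subseteq N.\tag{6}$$
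Note that $a(S)$ depends only on $n$ and the reports in $S$.

**Step 3: Insensitivity.** Call a patch $(y,b)$ *capped* if $t(b)\ge\underline t$. We claim that if $N\setminus S$ is covered by the blind sets of two capped patches, then
$$|a(S)-a(N)|\le\beta.\tag{7}$$

A panel for $N$ with error at most $5r(N)$ has $\sigma\le\underline t$. Intersecting it with $S$ gives a panel for $S$ with at most $2\eta n$ fewer members. Hence $0\le r(S)-r(N)\le2\eta$.

If $\rho_a(N)\le5r(N)$, the same argument gives $0\le\rho_a(S)-\rho_a(N)\le4\eta$, so $|\psi_a(S)-\psi_a(N)|\le14\eta/\tau$. Otherwise $\rho_a(S)>5r(N)\ge4r(S)$ by (3), and both values of $\psi_a$ are zero.

The formulas of Step 2 are Lipschitz in $r$ and the finitely many relevant $\psi_a$, and they involve neither $\delta$ nor $n$. This yields $\Lambda$ and proves (7).

**Step 4: Strategy-proofness and no-envy.** For a patch $c=(y,b)$, define
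$$M_c(S)=\begin{cases}B_{a(S\setminus T_c)}\cap(y+\delta D)&\text{if }|a(S\setminus T_c)-b|\le2\beta,\\ \emptyset&\text{otherwise,}\end{cases}\qquad M(S)=\bigcup_cM_c(S).$$
The mechanism gives agent $i$ the lexicographically first $u_i$-best point $x_i$ of the compact set $M(N\setminus i)$, which is nonempty by (8) below. This menu does not depend on his report, so the mechanism is strategy-proof. It is also anonymous and ordinal.

Put $a^*=a(N)$, fix $i$, and let $S$ be $N$ or $N\setminus i$. Call a patch $(y,b)$ *relevant* if $|b-a(S')|\le2\beta$ for some $S'\subseteq N$. By (3) and (6), relevant patches are capped. Agent $i$ belongs to the blind set of a relevant patch: take $b$ within $\beta$ of $a^*$ and $y$ within $\delta$ of $d_i(b)$. So (7) gives $|a(S\setminus T_c)-a^*|\le\beta$ for every relevant $c$. We deduce that
$$B_{a^*}(-\kappa)\subseteq M(S)\subseteq B_{a^*}(\kappa).\tag{8}$$
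The right inclusion follows from part 2 of the Localization Lemma, since a nonempty piece has a relevant patch. For the left inclusion, given $x\in B_{a^*}(-\kappa)$, choose $y$ within $\delta$ of $x$ and $b$ within $\beta$ of $a^*$. This patch $c$ is relevant and has $|a(S\setminus T_c)-b|\le2\beta$, so $x\in M_c(S)$ by the same part of the lemma.

Now let $x$ be $u_i$-best in $M(S)$, and let $c=(y,b)$ be a patch with $x\in M_c(S)$. Then $|b-a^*|\le3\beta$. By (3), (8), and the Localization Lemma, both $x$ and $d_i(b)$ are within $\delta$ of $d_i(a^*)$. Hence $|d_i(b)-y|\le3\delta$, which means that $i\in T_c$. It follows that
$$M_c(N)=M_c(N\setminus i).$$
Thus the $u_i$-best points of each of $M(N)$ and $M(N\setminus i)$ belong to the other set. Every agent therefore receives a favorite bundle from the common menu $M(N)$, which proves no-envy.

**Step 5: Feasibility.** If $a^*=o$, then (8) places every bundle in $\frac12D\subseteq Y$. Otherwise $a^*\in O_a$ for a vertex $a=(t,p)$ satisfying (5) with $S=N$. By (4), $h_a(N)<4r(N)\le t^2/25$. By (1) and Step 4, each $x_i$ is within $t/8+\delta$ of $d_i(a)$. Also $\delta\le r(N)\le t/100$. Hence
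$$\gamma\Big(\frac1n\sum_ix_i\Big)\le1-\frac t4+\frac t{25}+\frac t8+\frac t{100}<1.$$

By (8) and part 1 of the Localization Lemma, the allocation is $t(a^*)$-competitive, and the origin belongs to $M(N)$. It remains to make $t(a^*)$ tend to zero.

**Step 6: Sampling.** Let types be independent draws from $\mu$, and let $\Theta'$ be a Borel set. Consider the event that

- for each vertex $a$ within $J$ steps of the root, $|\frac1n\sum_id_i(a)-z_\mu(a)|\le\tau$; and
- for each patch $c$, the frequency of $T_c\cap\Theta'$ exceeds its probability by at most $\eta/2$.

By Hoeffding's inequality, this event fails with probability at most $H_Je^{-n/H_J}$, where $H_J$ depends on neither $\mu$ nor $\Theta'$. Choose $J=J_n\to\infty$ so slowly that this bound is eventually at most $n^{-2}$. This completes the definition of the rule.

Let $\mu$ be diffuse. By Borel–Cantelli, almost surely the event holds eventually for each set $\Theta_k$ in the Dispersion Lemma. Since $\delta^s=o(\eta)$ for $s>2$, the agents with types in $\Theta_k$ eventually form a panel with $\sigma=1/k$. The strong law gives $\limsup r(N)\le2/k$ for every $k$, so $r(N)\to0$.

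We now use (4) twice. Eventually every safe vertex within $J_n$ steps of the root has $h_a(N)\le\tau\le r(N)$, and hence $\psi_a(N)=1$. For each fixed unsafe vertex, $h_a(N)$ has a positive limit, so eventually $\psi_a(N)=0$. Fix a realization with these properties.

**Step 7: Convergence.** The *$K$-pattern* of a path is its indicator on the first $K$ vertices of the enumeration. By the Path Lemma, there is a lexicographically least $K$-pattern $\chi_K$ among infinite safe paths.

By local finiteness, any sequence of safe paths that are infinite, or whose lengths tend to infinity, has a subsequence whose initial segments stabilize to an infinite safe path. If the paths share a $K$-pattern, the pattern of the limit is coordinatewise no larger. This has two consequences.

First, some infinite safe path $\omega^*$ has pattern $\chi_K$ for every $K$. Indeed, a path attaining $\chi_K$ attains $\chi_k$ for all $k\le K$, and we may take a limit of such paths. Second, for each $K$ there is $J_0$ such that every safe path with $J_0$ edges has $K$-pattern at least $\chi_K$. Otherwise a limit would contradict the minimality of $\chi_K$.

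Fix $K$. For large $n$, every path with $\psi_\omega>0$ is safe along its first $J_0$ edges, so its pattern is at least $\chi_K$. The initial segment of $\omega^*$ with $J_n$ edges has $\psi=1$ and pattern at most $\chi_K$, and all paths after it in the order have weight zero. So the weights sum to one and are carried by paths with pattern exactly $\chi_K$.

Given $\varepsilon>0$, choose $j\ge1$ so that $\omega^*$ has $t<\varepsilon$ from the end of its $j$th edge onward. Let $e$ consist of its first $j$ edges. Choose $K$ so that the first $K$ vertices include those of $e$ and all those with $t\ge\varepsilon$.

A path with pattern $\chi_K$ begins with $e$, because adjacent vertices of a path are consecutive. It has no later vertex with $t\ge\varepsilon$, because any such vertex would lie on $\omega^*$ and hence on $e$. Thus eventually $W_e=1$, and $\varphi_e=1$ since $r(N)\to0$. So $a^*$ lies at or beyond the end of $e$ on such a path, and $t(a^*)<\varepsilon$. ∎

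## Appendix C: Proofs for Section 5.2

**Proof of Theorem 2:** Fix $\sigma\in(0,1]$. We choose $\zeta$, $\Lambda$, $\varepsilon$, and $\delta$ in that order, and then take $n$ large. The constant $C$ and the constants in $O(\cdot)$ depend only on $\sigma$ and the environment. We take $\zeta\le1/(2m)$ small enough for Steps 4 and 5.

**Step 1: Prices.** Let
$$G(v,p)=\max_{z\in\Delta}\Big[v\cdot z-p\cdot Qz-\frac\sigma2|z|^2\Big],$$
with maximizer $z(v,p)$. The function $G$ is convex, with $\nabla_vG=z$ and $\nabla_pG=-Qz$. The maximizer is Lipschitz, being the projection of $(v-Q^\top p)/\sigma$ onto $\Delta$. Since scaling it down does not raise the objective, $G\ge\sigma|z|^2/2$.

For a probability measure $\nu$ on $V$, let $p(\nu)\in\mathbb R^g$ minimize
$$\int G(v,p)\,d\nu+\Pi(p)+\sigma\sum_le^{-p_l}.$$
This objective is strictly convex and coercive, uniformly in $\nu$. So $p(\nu)$ is unique, bounded, and weakly continuous. The first-order condition says that
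$$q(\nu)=Q\int z(v,p(\nu))\,d\nu+\sigma\big(e^{-p_l(\nu)}\big)_l\tag{9}$$
is within capacity and maximizes profit at $p(\nu)$.

Let $\rho(\nu,\nu')$ be the supremum of $\int f\,d\nu-\int f\,d\nu'$ over 1-Lipschitz functions $f:V\to[0,1]$. On probability measures, this metrizes the weak topology, which is compact. Let $K$ bound $G(v,p(\nu))+\Pi(p(\nu))+2$ over all $v\in V$ and $\nu$. Choose $\Lambda$ so that $\rho(\nu,\nu')\le K/\Lambda$ implies $|p(\nu)-p(\nu')|\le\zeta$.

Fix a finite $\zeta/\Lambda$-net $(\nu_j)$ of probability measures, and put $p_j=p(\nu_j)$. For $S\subseteq N$, let $\nu_S$ place mass $1/n$ on each report in $S$, and put $\rho_j(S)=\rho(\nu_j,\nu_S)\in[0,1]$. Removing one bidder raises $\rho_j$ by between $0$ and $1/n$.

**Step 2: Fees.** For a finite martingale $\xi$ in $\mathbb R^m$, let $H(\xi)$ be the random set of bidders $i$ with $|v_i-\xi_k|<\delta$ for some $k$. For $v\in\mathbb R^m$, define
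$$F_j(v;S)=\sup_{\xi:\ \xi_0=v}\mathbb E\big[\Lambda\rho_j(S\setminus H(\xi))-\varepsilon|\xi_T|^2\big].$$
The constant martingale and Jensen's inequality give
$$\Lambda\rho_j(S)-\varepsilon|v|^2\le F_j(v;S)\le\Lambda-\varepsilon|v|^2.\tag{10}$$

The function $F_j(\cdot\,;S)$ is concave. Indeed, a martingale starting at a convex combination of two points can first jump to one of them, and the additional deletions at its start only raise its payoff. By (10), every supergradient $s$ at $v$ satisfies $|s+2\varepsilon v|^2\le4\varepsilon\Lambda$. Choose $\varepsilon$ so that $|s|\le\zeta$ and $\varepsilon|v|^2\le\zeta$ throughout $V$.

A martingale that starts within $\delta$ of $v_i$ always deletes $i$. Hence
$$F_j(v;N\setminus i)=F_j(v;N)\quad\text{whenever }|v-v_i|<\delta.\tag{11}$$

**Step 3: The auction.** Define the convex functions
$$U_j(v;S)=(1-2m\zeta)G(v,p_j)+\zeta\,\mathbf 1\cdot v+\Pi(p_j)-(g+1)\sigma-F_j(v;S),$$
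$$U(v;S)=\max\{0,\max_jU_j(v;S)\}.$$
At $v\in V$, each subgradient of $U_j$ has the form $(1-2m\zeta)z(v,p_j)+\zeta\mathbf 1-s$ with $|s|\le\zeta$. It therefore belongs to $\Delta$.

If $U(v_i;N\setminus i)=0$, put $z_i=0$. Otherwise say that $i$ *participates*, and let $z_i$ be a subgradient at $v_i$ of a maximizing $U_j(\cdot\,;N\setminus i)$. Charge
$$t_i=v_i\cdot z_i-U(v_i;N\setminus i).$$
By (11), the affine function $v\mapsto v\cdot z_i-t_i$ supports both $U(\cdot\,;N\setminus i)$ and $U(\cdot\,;N)$ at $v_i$. The first fact gives strategy-proofness and the second gives no-envy. Utilities are nonnegative by construction.

**Step 4: Capacity and budget.** Put $p=p(\nu_N)$, $q=q(\nu_N)$, and $z_i^0=z(v_i,p)$. Call $j$ *active* if $U_j(\cdot\,;N)$ is positive somewhere on $V$. If no index is active, nothing is produced or paid, so assume that some index is active.

For active $j$, (10) gives $\Lambda\rho_j(N)\le K$, so $|p_j-p|\le\zeta$. Thus on $V$,
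$$U_j(v;N)=G(v,p)+\ell_j+O(\zeta),\qquad\ell_j=\Pi(p)-(g+1)\sigma-F_j(0;N).$$
Let $\ell$ be the largest $\ell_j$ among active indices. By (10), $\ell\le\Pi(p)-(g+1)\sigma$. For a suitable $C$:

- participants have $z_i=z_i^0+O(\zeta)$ and $t_i\ge p\cdot Qz_i-\ell-C\zeta$; and
- the others have $z_i=0$, $t_i=0$, and $G(v_i,p)+\ell\le C\zeta$.

The lotteries $z_i$ can be implemented jointly so that the realized number of each package is its expectation rounded up or down (Budish et al., 2013). By (9), realized output per head of good $l$ is then at most $q_l-\sigma e^{-p_l}+O(\zeta)+O(1/n)$. For small $\zeta$ and large $n$, this is at most $q_l$, so capacity is respected.

If $\ell\le-C\zeta$, every bidder pays at least $p\cdot Qz_i$. The concave function $y\mapsto p_ly-c_l(y)$ vanishes at zero and is maximized at $q_l$, so it is nonnegative on $[0,q_l]$. Payments therefore cover expected cost.

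If $\ell>-C\zeta$, nonparticipants have $G(v_i,p)\le2C\zeta$, and hence $z_i^0=O(\sqrt\zeta)$. So every bidder pays at least $p\cdot Qz_i^0-\ell-O(\sqrt\zeta)$. Using (9) and $xe^{-x}\le1$, revenue per head is at least
$$p\cdot q-g\sigma-\Pi(p)+(g+1)\sigma-O(\sqrt\zeta)=c(q)+\sigma-O(\sqrt\zeta)\ge c(q).$$
This covers the cost of any output below $q$. The auction is therefore voluntary.

**Step 5: Welfare.** Call a profile *spread* if, for some pair of coordinates, each square of the $\delta$-grid contains at most $\delta^2n/\sigma$ projected reports. At such a profile, $|H(\xi)|/n$ is at most $1/\sigma$ times the area of the $3\delta$-neighborhood of the projected martingale.

Choose $j$ with $\Lambda\rho_j(N)\le\zeta$. Then
$$F_j(v;N)\le\zeta+\sup_\xi\mathbb E\big[\Lambda|H(\xi)|/n-\varepsilon|\xi_T|^2\big].$$
The expectation is negative if $\mathbb E|\xi_T|^2>\Lambda/\varepsilon$. Otherwise the Area Lemma bounds it by $\Lambda\sigma^{-1}(2+\Lambda/\varepsilon)\alpha(3\delta)$. Choose $\delta$ to make this at most $\zeta$. At every spread profile, we obtain
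$$U(v_i;N)\ge G(v_i,p_j)+\Pi(p_j)-(g+1)\sigma-O(\zeta)\ge\phi_{p_j}(v_i)-(g+2)\sigma.$$

Finally, let $\sigma=\sigma_n\to0$ so slowly that $n$ is large enough for Step 4, and so that with probability at least $1-n^{-2}$, no grid square has a frequency exceeding its probability by more than $\delta^2$. By Hoeffding's inequality, this choice can be made independently of the distribution. For the finitely many remaining $n$, produce and charge nothing.

If two coordinates have a joint density bounded by $M$, then almost surely all their squares eventually have frequency at most $(M+1)\delta^2\le\delta^2/\sigma_n$. So the profile is eventually spread. ∎

## Appendix D: Proofs for Section 5.3

**Proof of Clone Lemma:** On $[1,2]$, the utility of a bundle is affine in $\theta$. Its slope $x\in[0,1]$ is the probability of at least two units. By strategy-proofness, a bidder's utility is convex in his own type, with subgradient $x$. By no-envy, the utilities of two such bidders differ by at most the distance between their types.

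We use induction on the size $k$ of the group. The case $k=1$ follows from $x\ge0$. Let $w(\theta)$ be the common utility. Moving the members one at a time shows that $w$ is $2k$-Lipschitz.

Move one member from $\theta$ to $\theta+h$, and let $x(h)$ be his slope, which is nondecreasing in $h$. His utility is $w(\theta)+\int_0^hx(r)\,dr$. The other members do not envy him, so each has utility at least
$$w(\theta)+\int_0^hx(r)\,dr-hx(h)\ge w(\theta)-h\,[x(h)-x(0+)]=w(\theta)-o(h).$$
By induction, moving those $k-1$ members to $\theta+h$ does not lower their utility. Hence $w(\theta+h)\ge w(\theta)-o(h)$. A Lipschitz function with this property at every $\theta<2$ is nondecreasing. ∎

**Proof of Theorem 3:**

**Step 1: The densities.** Choose $p_1$ in the given interval at which $\Pi$ is differentiable, and choose $\lambda$ with $\lambda<\Pi'(p_1)<2\lambda$. For small $d>0$, we have $p_1+2d<1$, and all profit-maximizing quantities at prices in $[p_1,p_1+2d]$ lie in an interval $[q^-,q^+]$ with
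$$\lambda<q^-\le q^+<\min\{2\lambda,1\}.$$
Put $p_2=p_1+d$, and choose $h\in(0,d)$ with $(1-q^+)(d-h)>h$.

Fix a positive bounded background density on $[0,2]$ that gives mass less than $(q^--\lambda)/2$ to $[p_1,2]$. Under $\mu_j$, a bidder belongs with probability $\lambda$ to a *cluster*, with type uniform on $[1+p_j,1+p_j+h]$. Otherwise his type is drawn from the background.

Expected demand at a price $p\in(0,1)$ is $\mu_j(\theta>p)+\mu_j(\theta>1+p)$, which is continuous in $p$. It exceeds $q^+$ at $p_j$ and is below $q^-$ at $p_j+h$. So some $p_j^*\in[p_j,p_j+h]$ clears the market.

**Step 2: Limit utilities.** Suppose an envy-free rule without a deficit is asymptotically efficient at $\mu_j$. Write $p=p_j^*$ and
$$b(\theta)=\max_{0\le k\le m}[v_\theta(k)-pk].$$
We claim that almost surely the bidders' utilities differ from $b(\theta_i)+\Pi(p)$ by an amount that tends to zero uniformly in $i$.

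Maximal surplus per head tends to $\int b\,d\mu_j+\Pi(p)$. The upper bound was noted in Section 3.4. For the lower bound, serve demand at price $p$, withholding $o(n)$ units if capacity requires it.

Since there is no deficit, average utility is at most $\frac1n\sum_i(v_{\theta_i}\cdot z_i-pQz_i)+\Pi(p)$. So the nonnegative regrets
$$b(\theta_i)-(v_{\theta_i}\cdot z_i-pQz_i)$$
have an average that tends to zero.

Take a nondegenerate compact interval of types avoiding $p$ and $1+p$. On it, one quantity is optimal at price $p$ by a uniform margin, and the interval contains a positive limiting fraction of the bidders. It therefore contains bidders whose lotteries converge to that quantity.

Let $U_n(\theta)=\max_i(v_\theta\cdot z_i-t_i)$. By no-envy, bidder $i$ has utility $U_n(\theta_i)$. This function is convex on $[0,1]$ and on $[1,2]$, with slopes in $[0,1]$. A subgradient at $\theta_i$ is the bidder's probability of at least one unit on the first interval, and of at least two units on the second.

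The slopes therefore tend to $0,1,0,1$ on $(0,p)$, $(p,1)$, $(1,1+p)$, and $(1+p,2)$, respectively. Hence $U_n-U_n(0)\to b$ uniformly. The limit of average utility then gives $U_n(0)\to\Pi(p)$, proving the claim.

**Step 3: The contradiction.** Suppose a rule as in the theorem is asymptotically efficient at both distributions. Couple the two samples so that they have the same cluster members and the same background types. Let $w_n$ be the members' utility when all of them report $1+p_2$.

In the first sample, repeatedly raise the members with the lowest type to the next type, until all report $1+p_2$. By the Clone Lemma and equal utilities at each merger, some member's original utility is at most $w_n$. In the second sample, lower the highest types in the same way. Some member's original utility is then at least $w_n$.

Put $\Psi(p)=1-p+\Pi(p)$. By Step 2, cluster utilities in sample $j$ approach the interval $[\Psi(p_j^*),\Psi(p_j^*)+h]$. Comparing through $w_n$ gives $\Psi(p_1^*)\le\Psi(p_2^*)+h$. But the slopes of $\Pi$ on $[p_1,p_1+2d]$ are at most $q^+$, so
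$$\Psi(p_1^*)-\Psi(p_2^*)\ge(1-q^+)(d-h)>h,$$
a contradiction. ∎
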